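\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\hbar}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

{\large \bfseries A direct proof of KdV integrability for the Bessel curve}

\bigskip

Do and Norbury showed that topological recursion on the Bessel curve $xy^2=\frac12$ produces a tau-function for the KdV hierarchy. They did so by identifying the partition function with that of the Br\'ezin--Gross--Witten matrix model, whose integrability is a separate theorem. In this paper, we deduce integrability from the recursion itself. The error in the Gelfand--Dickey equation satisfies a linear identity, and its leading term in $\h$ shows that the error is zero. This yields all of the KdV flows, and then the Hirota bilinear identity. The proof consists of differentiating formal series and comparing leading coefficients.

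\bigskip
\hrule

\tableofcontents
\setlength{\parskip}{4pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Topological recursion assigns to a spectral curve a family of multidifferentials $\omega_{g,n}$, computed from residues at the zeroes of $\dd x$~\cite{CE,EO}. The two basic examples with a simple branch point are the Airy curve, which gives the Witten--Kontsevich tau-function, and the \emph{Bessel curve}
\[
x(z)=\frac12z^2,\qquad y(z)=\frac1z.
\]
Do and Norbury~\cite{DN} collected the coefficients of the Bessel differentials into a partition function $Z=\exp(F)$ and proved that it is a tau-function for the KdV hierarchy. Our purpose is to give a short and elementary proof of their result, which appears below as Theorem~\ref{thm:main}.

The original argument converts the recursion into Virasoro constraints and recognises these as the constraints of the Br\'ezin--Gross--Witten (BGW) model~\cite{GN}. It then quotes the integrability of that model. This last fact was established by Mironov, Morozov and Semenoff~\cite{MMS}, and Alexandrov~\cite{Ale} gives a concise account. One builds a point of the Sato Grassmannian from Bessel functions, finds Kac--Schwarz operators that preserve it~\cite{KS}, and transfers them to the tau-function through the $W_{1+\infty}$ algebra. The constraints have since been derived from an isomonodromic system by Bertola and Ruzza~\cite{BR}, and from the Virasoro symmetries of Drinfeld--Sokolov hierarchies by Liu, Wu and Zhang~\cite{LWZ}. All of these approaches construct a tau-function independently and then match it with $Z$. More generally, Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS} use the theory of $x$--$y$ duality to prove KP integrability on rational spectral curves, including irregular ones.

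We work with $F$ alone. The KdV hierarchy is encoded in the quadratic equation of Gelfand and Dickey~\cite{GD} for a generating series of second derivatives of $F$. Let $Q$ be the error in this equation. Differentiating the loop equation gives a linear identity for $Q$, which implies that a non-zero $Q$ would have to begin at order $\h^2$. However, $Q$ is divisible by $\h^4$ for reasons of degree, so it vanishes. This is Proposition~\ref{prop:GD}, and it carries the whole weight of the theorem.

The closest precedent is the work of Dijkgraaf, Verlinde and Verlinde~\cite{DVV}, who applied the third order Lenard operator to the differentiated loop equation in order to pass from KdV to Virasoro constraints. We borrow this manoeuvre and use it in the opposite direction. The converse implication is itself familiar in physics: for the double-scaled Hermitian matrix model, it is recorded in~\cite[Section~2.2]{ACM}. Our contribution is the leading order argument that proves it for the Bessel curve, which we have not found in the literature. The subsequent passage to the bilinear identity uses classical manipulations with the wave function, as in~\cite{Dic,DYZ}, and we include it in full. The only fact that we quote without proof is the general property that topological recursion produces symmetric differentials.

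\section{The loop equation for the Bessel curve}

\subsection{Topological recursion}

The Bessel curve has its branch point at $z=0$, with involution $z\mapsto-z$. We adopt the conventions of~\cite{DN}. Thus $\omega_{0,2}(z_1,z_2)=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}$ and, for $2g-2+n>0$ and $S=\{2,\ldots,n\}$,
\begin{equation}\label{eq:TR}
\omega_{g,n}(z_1,\zz_S)=\Res_{z=0}\frac{1}{2(z-z_1)}\frac{\dd z_1}{\dd z}\Bigg[\omega_{g-1,n+1}(z,-z,\zz_S)+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}^{\circ}\omega_{g_1,|I|+1}(z,\zz_I)\,\omega_{g_2,|J|+1}(-z,\zz_J)\Bigg],
\end{equation}
where $\circ$ indicates that terms containing $\omega_{0,1}$ are omitted. Each $\omega_{g,n}$ is symmetric in its $n$ arguments. See~\cite{EO}, and see~\cite{BBCCN,Bou} for a setting that includes irregular branch points.

Write $\omega_{g,n}=W_{g,n}\,\dd z_1\cdots\dd z_n$ for $2g-2+n>0$, and set $W_{g,n}=0$ otherwise. For a Laurent series $f$ in $z$, let $[f]_-$ be the sum of its terms with negative exponent and let $[f]_+=f-[f]_-$. Finally, put
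\[
B(z,w)=\frac12\left[\frac1{(z-w)^2}+\frac1{(z+w)^2}\right]=\sum_{k\text{ odd}}k\,z^{k-1}w^{-k-1}.
\]
Here and below, odd indices are positive. The following is a form of~\cite[Proposition~1]{DN}.

\begin{proposition}\label{prop:recursion}
We have $W_{1,1}(z)=\frac1{8z^2}$ and, for all other $(g,n)$ with $2g-2+n>0$,
\begin{equation}\label{eq:W}
\begin{aligned}
W_{g,n}(z,\zz_S)={}&\sum_{j\in S}\big[B(z,z_j)\,W_{g,n-1}(z,\zz_{S\setminus\{j\}})\big]_-+\frac12W_{g-1,n+1}(z,z,\zz_S)\\
&+\frac12\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}W_{g_1,|I|+1}(z,\zz_I)\,W_{g_2,|J|+1}(z,\zz_J).
\end{aligned}
\end{equation}
Moreover, $W_{0,n}=0$, and $W_{g,n}$ is a linear combination of monomials $\prod z_i^{-\mu_i-1}$ in which the $\mu_i$ are odd and have sum $2g-2+n$.
\end{proposition}

\begin{proof}
Since $\Res_{z=0}\frac{f(z)\,\dd z}{z_1-z}=[f]_-(z_1)$, equation~\eqref{eq:TR} says that $W_{g,n}$ is $-\frac12$ times the principal part of the bracket, with the differentials removed. The bracket is $-\frac{\dd z^2}{4z^2}$ for $(g,n)=(1,1)$, and it is regular at $z=0$ for $(g,n)=(0,3)$. This settles these two cases.

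Now use induction on $2g-2+n$. The earlier $W_{g',n'}$ are even in each variable, so replacing $z$ by $-z$ in the corresponding differential changes its sign. The two terms containing $\omega_{0,2}(\pm z,z_j)$ therefore combine to give $-2B(z,z_j)W_{g,n-1}$, and~\eqref{eq:W} follows. Its right side consists of monomials of the stated form, and vanishes when $g=0$.
\end{proof}

\subsection{The partition function}

Define the numbers $U_{g,n}$, the free energy $F$ and the \emph{Bessel partition function} $Z=\exp(F)$ by
\[
W_{g,n}=\sum_{\mu_1,\ldots,\mu_n}U_{g,n}(\mu_1,\ldots,\mu_n)\prod_{i=1}^n\frac{\mu_i}{z_i^{\mu_i+1}},\qquad
F=\sum_{g,n\geq1}\frac{\h^{2g-2+n}}{n!}\sum_{\mu_1,\ldots,\mu_n}U_{g,n}(\mu_1,\ldots,\mu_n)\,p_{\mu_1}\cdots p_{\mu_n}.
\]
We use the times $t_k=p_k/k$ for odd $k$ and write $\bt=(t_1,t_3,\ldots)$ and $\partial_k=\partial/\partial t_k$. A prime always denotes $\partial_1$. By Proposition~\ref{prop:recursion}, $F$ is \emph{homogeneous}: its coefficient of $\h^d$ is a polynomial in $\bt$ of weight $d$, where $t_k$ has weight $k$. Set
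\[
\Delta=\sum_{k\text{ odd}}z^{-k-1}\partial_k,\qquad W=\Delta F,\qquad V=\sum_{k\text{ odd}}k\,t_kz^{k-1},\qquad Y=V-\h^{-1}+W.
\]
The derivation $\Delta$ acts on the ring $\cA=\mathbb{Q}[\bt][z,z^{-1}][[\h]]$, which contains $F$ and $W$. Expressions involving $V$ or $Y$ are read in $\mathbb{Q}[\bt]((z))((\h))$.

\begin{proposition}\label{prop:loop}
The free energy satisfies the loop equation
\begin{equation}\label{eq:loop}
[Y^2]_-+\Delta W+\frac1{4z^2}=0.
\end{equation}
\end{proposition}

\begin{proof}
Consider the linear substitution $z_j^{-k-1}\mapsto t_k$. Applied in every variable, it turns $\sum\frac{\h^{2g-2+n}}{n!}W_{g,n}$ into $F$. By symmetry, applying it in all variables other than $z$ gives
\[
\sum\frac{\h^{2g-2+n}}{(n-1)!}W_{g,n}(z,\ldots)\mapsto W,\qquad
\sum\frac{\h^{2g-2+n}}{(n-2)!}W_{g,n}(z,z,\ldots)\mapsto\Delta W.
\]
It also sends $B(z,z_j)$ to $V$. Multiply~\eqref{eq:W} by $\h^{2g-3+n}/(n-1)!$, substitute, and sum over $(g,n)$, including the contribution of $W_{1,1}$. The result is
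\begin{equation}\label{eq:loop2}
\h^{-1}W=[VW]_-+\frac12\Delta W+\frac12W^2+\frac1{8z^2}.
\end{equation}
This is~\eqref{eq:loop}, since $[Y^2]_-=2[VW]_--2\h^{-1}W+W^2$.
\end{proof}

The coefficient of $z^{-2}$ in~\eqref{eq:loop2}, together with homogeneity, gives
\begin{equation}\label{eq:dilaton}
\h^{-1}F'=\sum_{k\text{ odd}}k\,t_k\partial_kF+\frac18=\h\frac{\partial F}{\partial\h}+\frac18.
\end{equation}
Let $\cB\subset\cA$ be the kernel of the derivation $\partial_1-\h^2\frac{\partial}{\partial\h}$. This is a subring that contains $z^{\pm1}$ and is preserved by each $\partial_k$. By~\eqref{eq:dilaton}, it contains every $\partial_kF$. Its useful feature is that differentiation has a known effect on leading terms:
\begin{equation}\label{eq:lead}
f\in\cB\quad\text{and}\quad f=f_d\,\h^d+O(\h^{d+1})\qquad\Longrightarrow\qquad f'=d\,f_d\,\h^{d+1}+O(\h^{d+2}).
\end{equation}

\section{Integrability via the Gelfand--Dickey equation}

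\subsection{The KdV flows}

Introduce the following three elements of $\cB$, along with the Lenard operator $\cK$.
\[
u=F'',\qquad q=z^2-2u,\qquad R=Y'=1+\sum_{k\text{ odd}}z^{-k-1}\partial_kF',\qquad \cK=\partial_1^3-4q\,\partial_1-2q'.
\]

\begin{proposition}\label{prop:GD}
The series $R$ satisfies the Gelfand--Dickey equation
\[
2RR''-(R')^2-4qR^2+4z^2=0.
\]
\end{proposition}

\begin{proof}
Denote the left side by $Q\in\cB$ and put $E=\cK R$, so that $Q'=2RE$. Homogeneity gives $u=O(\h^2)$, $u'=O(\h^3)$, $u''=O(\h^4)$ and
\[
R=1+uz^{-2}+O(\h^4z^{-4}).
\]
The terms linear in $u$ cancel in $qR^2-z^2$. Hence, $Q$ contains only negative powers of $z$ and is divisible by $\h^4$.

Differentiating~\eqref{eq:loop} with respect to $t_1$ shows that $YR+\frac12\Delta R$ has no negative powers of $z$. The same is then true of its image under $\cK$. We compute this image by the product rule, using $Y'=R$ in the first line and $\Delta q=-2R'$ in the second.
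\begin{align*}
\cK(YR)&=YE+4RR''+3(R')^2-4qR^2\\
\cK(\Delta R)&=\Delta E-4RR''-8(R')^2
\end{align*}
The image is therefore $YE+\frac12\Delta E+Q-4z^2$, and we conclude that
\begin{equation}\label{eq:key}
Q=-\big[YE+\tfrac12\Delta E\big]_-.
\end{equation}

Suppose that $Q=Q_d\h^d+O(\h^{d+1})$ with $Q_d\neq0$. By~\eqref{eq:lead}, we have $E=\frac{Q'}{2R}=\frac d2Q_d\h^{d+1}+O(\h^{d+2})$. Since $Y=-\h^{-1}+O(1)$, the coefficient of $\h^d$ in~\eqref{eq:key} reads $Q_d=\frac d2Q_d$. So $d=2$, contradicting $d\geq4$.
\end{proof}

Comparing coefficients of $z$ in Proposition~\ref{prop:GD} expresses each $\partial_kF'$ recursively as a polynomial in $u,u',u'',\ldots$. These are the Gelfand--Dickey polynomials, so the next statement is the KdV hierarchy.

\begin{corollary}\label{cor:flows}
For odd $k$, we have $\partial_ku=\frac14\cK b_k$, where $b_k=[z^{k-1}R]_+$.
\end{corollary}

\begin{proof}
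From $Q=0$ we get $\cK R=0$. Since $[z^{k-1}R]_-=z^{-2}\partial_kF'+O(z^{-4})$, it follows that
\[
\cK b_k=-\cK[z^{k-1}R]_-=4\partial_ku+O(z^{-2}).
\]
The left side is a polynomial in $z$, so the error term vanishes.
\end{proof}

\subsection{The wave function}

If a tau-function is taken to mean that $F''$ solves the hierarchy, then Corollary~\ref{cor:flows} already establishes integrability. To obtain the stronger bilinear form, set $\xi(\bt,z)=\sum_{k\text{ odd}}t_kz^k$ and $[z^{-1}]=(\frac1z,\frac1{3z^3},\frac1{5z^5},\ldots)$, and define
\[
\psi(\bt,z)=e^{\xi(\bt,z)}\phi,\qquad\text{where}\qquad\phi=\frac{Z(\bt-[z^{-1}])}{Z(\bt)}.
\]
Note that $\phi=1+O(\h)$, and that $\phi\in\cB$ by~\eqref{eq:dilaton}.

\begin{proposition}\label{prop:wave}
The wave function satisfies $\psi''=q\psi$ and $\partial_k\psi=b_k\psi'-\frac12b_k'\psi$ for all odd $k$.
\end{proposition}

\begin{proof}
Put $\chi=\frac{2z+R'}{2R}$. Then $\chi'+\chi^2-q=\frac{Q}{4R^2}=0$, so the first equation will follow from $\psi'/\psi=\chi$. Applying the derivation $\nabla=\frac{\partial}{\partial z}-\Delta$ to $\chi'+\chi^2=q$ gives
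\[
(\partial_1+2\chi)\nabla\chi=2z+2R'=(\partial_1+2\chi)R.
\]
The operator $\partial_1+2\chi=\partial_1+2z+O(\h)$ is injective on $\cA$, as one sees from the highest power of $z$ at the lowest order in $\h$. Thus $\nabla\chi=R$. On the other hand, $\nabla$ annihilates $F'(\bt-[z^{-1}])$, so it also sends
\[
\psi'/\psi=z+F'(\bt-[z^{-1}])-F'(\bt)
\]
to $1+\Delta F'=R$. The difference $\psi'/\psi-\chi$ thus lies in the kernel of $\nabla$, and it contains only negative powers of $z$. It must vanish, because $\nabla(c\,z^{-m})=-mc\,z^{-m-1}+O(z^{-m-2})$ for $c$ independent of $z$.

For the second equation, write $b=b_k$. From $\psi''=q\psi$, we obtain $(b\psi'-\frac12b'\psi)'=\frac12b'\psi'+(qb-\frac12b'')\psi$, and then
\[
(\partial_1^2-q)\big(b\psi'-\tfrac12b'\psi\big)=-\tfrac12(\cK b)\,\psi,\qquad(\partial_1^2-q)\,\partial_k\psi=-2(\partial_ku)\,\psi.
\]
The right sides agree by Corollary~\ref{cor:flows}. So if we define $f\in\cB$ by $\partial_k\psi-b\psi'+\frac12b'\psi=e^\xi f$, then
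\[
f''+2zf'+2uf=0.
\]
At $\h=0$, we have $\psi=e^\xi$ and $b=z^{k-1}$, so $f=O(\h)$. If $f$ had a non-zero leading term $f_d\h^d$, then by~\eqref{eq:lead} the coefficient of $\h^{d+1}$ in this equation would be $2zd\,f_d\neq0$. Hence, $f=0$.
\end{proof}

\subsection{KdV integrability}

A series $Z(\bt)$ is a \emph{tau-function for the KdV hierarchy} if it satisfies the Hirota bilinear identity~\cite{DJKM}
\begin{equation}\label{eq:hirota}
[z^{-2j-1}]\;e^{\xi(\bs-\bt,z)}\,Z(\bs-[z^{-1}])\,Z(\bt+[z^{-1}])=0\qquad\text{for all }j\geq0.
\end{equation}
Here, the expression is expanded in powers of $\bs-\bt$, and the prefix $[z^{-2j-1}]$ extracts a coefficient. This is precisely the KP bilinear identity for a series that is independent of the even times.

\begin{theorem}[Do and Norbury~\cite{DN}]\label{thm:main}
The Bessel partition function $Z$ is a tau-function for the KdV hierarchy. In the variables $x=\h p_1$ and $t=\h p_3$, the series $u=\partial^2F/\partial p_1^2$ satisfies\footnote{The statement in~\cite{DN} has $x=p_1$ and $t=p_3$. With $Z$ normalised as it is there and here, the factors of $\h$ are needed for the displayed equations to hold.}
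\[
u_t=uu_x+\frac{\h^2}{12}u_{xxx},\qquad u(x,0,0,\ldots)=\frac{\h^2}{8(1-x)^2},
\]
and $u\to0$ in the dispersionless limit $\h\to0$.
\end{theorem}

\begin{proof}
Write $\psi_\pm=\psi(\bt,\pm z)$. The Wronskian $\psi_+'\psi_--\psi_+\psi_-'$ belongs to $\cB$, since the exponentials cancel. It is independent of $t_1$ by Proposition~\ref{prop:wave}, and hence independent of $\h$. Setting $\h=0$ shows that it equals $2z$.

After division by $Z(\bs)Z(\bt)$, equation~\eqref{eq:hirota} asserts that $\psi(\bs,z)\,\psi(\bt,-z)$ contains no negative odd powers of $z$. By Proposition~\ref{prop:wave}, every iterated derivative of $\psi$ in the times has the form $\alpha\psi+\beta\psi'$, where $\alpha$ and $\beta$ are polynomials in $z^2$. So each Taylor coefficient of the product at $\bs=\bt$ has the form $\alpha\psi_+\psi_-+\beta\psi_+'\psi_-$. Its odd part in $z$ is
\[
\tfrac12\beta\,(\psi_+'\psi_--\psi_+\psi_-')=z\beta,
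\]
which is a polynomial. This proves~\eqref{eq:hirota}.

Since $b_3=z^2+u$, Corollary~\ref{cor:flows} gives $\partial_3u=3uu'+\frac14u'''$. This is the stated equation, as $x=\h t_1$ and $t=3\h t_3$. Setting $t_3=t_5=\cdots=0$ in~\eqref{eq:dilaton} gives $F'=\frac{\h}{8(1-\h t_1)}$, from which the initial value follows. Finally, the genus $g$ part of $u$ is $\h^{2g}$ times a series in the variables $\h p_k$, and there is no genus zero part.
\end{proof}

\begin{remark}
The coefficients of~\eqref{eq:loop2} are the Virasoro constraints of the BGW model, as written in~\cite[Section~2.2]{Ale} with the parameter there equal to $2\h$. They determine $F$ order by order in $\h$, given that $F(\mathbf{0})=0$. So we also recover the identification of $Z$ with the BGW partition function, and the integrability of the latter follows from its constraints.
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

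\bibitem{Ale} A.~Alexandrov. Cut-and-join description of generalized Brezin--Gross--Witten model. arXiv:1608.01627.

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Degenerate and irregular topological recursion. arXiv:2408.02608.

\bibitem{ACM} J.~Ambj{\o}rn, L.~Chekhov and Y.~Makeenko. Perturbed generalized multicritical one-matrix models. arXiv:1712.03879.

\bibitem{BR} M.~Bertola and G.~Ruzza. Brezin--Gross--Witten tau function and isomonodromic deformations. arXiv:1812.02116.

\bibitem{BBCCN} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig and D.~Noshchenko. Higher Airy structures, $\mathcal{W}$ algebras and topological recursion. \emph{Mem. Amer. Math. Soc.} 296, 2024.

\bibitem{Bou} V.~Bouchard. Les Houches lecture notes on topological recursion. arXiv:2409.06657.

\bibitem{CE} L.~Chekhov and B.~Eynard. Hermitian matrix model free energy: Feynman graph technique for all genera. \emph{J. High Energy Phys.} 03:014, 2006.

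\bibitem{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara and T.~Miwa. Transformation groups for soliton equations. In \emph{Nonlinear integrable systems: classical theory and quantum theory}, 39--119. World Scientific, 1983.

\bibitem{Dic} L.~A.~Dickey. \emph{Soliton equations and Hamiltonian systems}, second edition. World Scientific, 2003.

\bibitem{DVV} R.~Dijkgraaf, H.~Verlinde and E.~Verlinde. Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity. \emph{Nuclear Phys. B} 348:435--456, 1991.

\bibitem{DN} N.~Do and P.~Norbury. Topological recursion on the Bessel curve. arXiv:1608.02781.

\bibitem{DYZ} B.~Dubrovin, D.~Yang and D.~Zagier. On tau-functions for the KdV hierarchy. arXiv:1812.08488.

\bibitem{EO} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.} 1:347--452, 2007.

\bibitem{GD} I.~M.~Gelfand and L.~A.~Dickey. Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations. \emph{Russian Math. Surveys} 30(5):77--113, 1975.

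\bibitem{GN} D.~J.~Gross and M.~J.~Newman. Unitary and Hermitian matrices in an external field II: the Kontsevich model and continuum Virasoro constraints. \emph{Nuclear Phys. B} 380:168--180, 1992.

\bibitem{KS} V.~Kac and A.~Schwarz. Geometric interpretation of the partition function of 2D gravity. \emph{Phys. Lett. B} 257:329--334, 1991.

\bibitem{LWZ} S.-Q.~Liu, C.-Z.~Wu and Y.~Zhang. Virasoro constraints for Drinfeld--Sokolov hierarchies and equations of Painlev\'e type. arXiv:1908.06707.

\bibitem{MMS} A.~Mironov, A.~Morozov and G.~W.~Semenoff. Unitary matrix integrals in the framework of the generalized Kontsevich model. \emph{Internat. J. Modern Phys. A} 11:5031--5080, 1996.

\end{thebibliography}

\end{document}
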